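\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{{\rm e}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\title{Small and large values of Carmichael's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda(n)$ be the exponent of the unit group modulo $n$. We find an asymptotic formula for the logarithm of the proportion of $n\le x$ with $\lambda(n)\le x\e^{-\Delta}$, for all $\Delta$ from just above its normal size up to $0.505\log x$. In particular, an upper bound of Pollack, previously known to be sharp only under a hypothesis on smooth shifted primes, is sharp unconditionally for thresholds down to $x^{0.495}$. We also count the $n$ for which $\lambda(n)$ is abnormally large, and on the Generalized Riemann Hypothesis we do the same for the multiplicative order of a fixed integer.
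\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $n$, let $\lambda(n)$ be Carmichael's function, the largest order of an element of $(\Z/n\Z)^\times$. For large $x$ put $y=\log\log x$, and let
$$
S(x,\Delta):=|\{n\le x:\lambda(n)\le x\e^{-\Delta}\}|.
$$
In \cite{EPS}, Erd\H os, Pomerance, and Schmutz showed that $\log(x/\lambda(n))\sim y\log y$ for almost all $n\le x$. Thus for larger $\Delta$, the quantity $S(x,\Delta)$ counts exceptional moduli, for which every residue has abnormally small order. How many are there? In their work on the power generator, Friedlander, Pomerance, and Shparlinski \cite[Theorem~5]{FPS} proved that for large $x$ and $\Delta\ge y^3$,
\begin{equation}\label{eq:FPS}
|\{n\le x:\lambda(n)\le n\e^{-\Delta}\}|\le x\exp\left(-0.69(\Delta\log\Delta)^{1/3}\right).
\end{equation}
Recently Pollack \cite{Pol} obtained the much stronger estimate
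\begin{equation}\label{eq:Pollack}
S(x,\Delta)\le x\exp\left(-(1+o(1))\frac{\Delta\log\log\Delta}{\log\Delta}\right)
\end{equation}
for $y^{1+\epsilon}\le\Delta\le\log(x/100)$. He also showed that equality holds, except when $\Delta$ is very close to $\log x$, provided that one assumes his Hypothesis~U. This says that shifted primes $p-1$ are free of large prime power divisors about as often as ordinary integers are. It is needed with the prime power divisors bounded by $\exp((\log p)^{1/2+o(1)})$, far beyond the range $p^\delta$ of the recent preprint \cite{OAI}; see also \cite{Gr}.

Let
\begin{equation}\label{eq:I}
F(t):=\exp\left(\int_0^t\frac{\e^v-1}{v}\,dv\right),\qquad
I(\alpha):=\sup_{t\in\mathbb R}\,\bigl(\alpha t-F(t)+1\bigr).
\end{equation}
Our main result needs no hypothesis, and it also covers the values of $\Delta$ between $y\log y$ and Pollack's range.

\begin{thm}\label{thm:main}
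Fix $\epsilon>0$. As $x\to\infty$,
$$
S(x,\Delta)=x\exp\left(-(1+o(1))\,y\,I\Bigl(\frac{\Delta}{y\log\Delta}\Bigr)\right),
$$
uniformly for $(1+\epsilon)y\log y\le\Delta\le0.505\log x$. The same formula holds for the left side of \eqref{eq:FPS}.
\end{thm}

It is classical that $F(t)=\e^{-\gamma}\int_0^\infty\rho(v)\e^{tv}\,dv$, where $\rho$ is Dickman's function and $\gamma$ is Euler's constant. So $F'$ increases from $0$ to $\infty$, with $F(0)=F'(0)=1$, and $I$ is continuous on $(0,\infty)$ and positive except at $\alpha=1$. We shall see that $I(\alpha)\sim\alpha\log\log\alpha$ as $\alpha\to\infty$. With
$$
\cL(x):=\exp\left(\frac{\log x\log\log\log x}{\log\log x}\right),
$$
this gives the following consequence.

\begin{cor}\label{cor:main}
Equality holds in \eqref{eq:Pollack} for $y^{1+\epsilon}\le\Delta\le0.505\log x$. In particular, for fixed $\beta$ with $0.495\le\beta<1$,
$$
|\{n\le x:\lambda(n)\le x^\beta\}|=x/\cL(x)^{1-\beta+o(1)}.
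$$
\end{cor}

For $\beta<0.495$ the sharpness of \eqref{eq:Pollack} remains conditional. We note that the integers constructed for Corollary~\ref{cor:main} are odd. So for $0.495\le\beta<1$ there are at least $x/\cL(x)^{1-\beta+o(1)}$ odd $n\le x$ modulo which $2$ has order at most $x^\beta$. This too was obtained in \cite{Pol} under Hypothesis~U.

The conditional argument in \cite{Pol}, which follows Erd\H os \cite{Er} and Pomerance \cite{Pom80}, builds a divisor of $n$ of size about $\e^\Delta$ out of primes $p$ with $p-1$ entirely smooth. We instead build a divisor of size about $\e^{2\Delta}$ out of primes for which $p-1$ has a smooth divisor of size about $\sqrt p$. To first order the cost is the same, and such primes can be found in arithmetic progressions, somewhat as in \cite{AGP}. The moduli are too sparse for the usual statements of the Bombieri--Vinogradov theorem or of Zhang's theorem \cite{Zh,Poly} to say anything. We therefore adapt Zhang's method so that the saving is relative to the density of the moduli (Proposition~\ref{prop:sparse}).

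\subsection{Large values}

The letters $p,q$ will always stand for primes. For an integer $g$ with $|g|>1$ and $(g,n)=1$, let $\ell_g(n)$ be the order of $g$ modulo $n$. Put
\begin{align*}
T(x,\Delta)&:=|\{n\le x:\lambda(n)>x\e^{-\Delta}\}|,\\
T_g(x,\Delta)&:=|\{n\le x:(n,g)=1,\ \ell_g(n)>x\e^{-\Delta}\}|.
\end{align*}
For $z\ge2$ and $\sigma<1$, define
\begin{equation}\label{eq:Fz}
F_z(\sigma):=\prod_{q\le z}\biggl(\frac{q-2}{q-1}+\sum_{j\ge1}q^{j(\sigma-1)}\biggr)
=\prod_{q\le z}\left(1+\frac{q^\sigma-1}{(q-1)(1-q^{\sigma-1})}\right).
\end{equation}
By the GRH we mean the Riemann Hypothesis for the Dedekind zeta functions of the splitting fields of the polynomials $X^k-g$.

\begin{thm}\label{thm:large}
Let $G=G(x,\Delta):=\inf_{r\ge0}\,(r\Delta+yF_\Delta(-r))$. If $\Delta\to\infty$ and $\Delta\le y\log y$, then
$$
T(x,\Delta)=\frac{x}{\log x}\exp\bigl((1+o(1))G\bigr).
$$
On the GRH, the same formula holds for $T_g(x,\Delta)$, for each fixed $g$ with $|g|>1$.
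\end{thm}

To make $G$ explicit, for $r>0$ let
$$
B(r):=\e^{-\gamma}\prod_q\left(1-\frac1q\right)^{-1}\left(\frac{q-2}{q-1}+\frac1{q^{1+r}-1}\right).
$$

\begin{prop}\label{prop:G}
Suppose that $\Delta\to\infty$.
\begin{enumerate}
\item[(a)] If $\Delta\sim\alpha y\log y$ with $0<\alpha<1$ fixed, then $G\sim(1-I(\alpha))y$.
\item[(b)] If $\Delta=o(y\log y)$ and $y/\log y=o(\Delta)$, then $G\sim2(\e^{-\gamma}y\Delta/\log y)^{1/2}$.
\item[(c)] If $\Delta\sim\beta y/\log y$ with $\beta>0$ fixed, then $G\sim\frac{y}{\log y}\min_{r>0}(\beta r+B(r))$.
\item[(d)] If $\Delta=o(y/\log y)$, then $G\sim\frac{\Delta}{\log2}\log\frac{y}{\Delta\log\Delta}$.
\end{enumerate}
\end{prop}

For example, for fixed $A>0$ the number of $n\le x$ with $\lambda(n)>x/(\log x)^A$ is
$$
\frac{x}{\log x}\exp\left(\bigl(2\sqrt{A\e^{-\gamma}}+o(1)\bigr)\frac{\log\log x}{\sqrt{\log\log\log x}}\right).
$$
The closest earlier results are mean values. By \cite{EPS} the average of $\lambda(n)$ for $n\le x$ is $\frac{x}{\log x}\exp((B(1)+o(1))y/\log y)$, and Kurlberg and Pomerance \cite{KP13} proved the same for $\ell_g(n)$ on the GRH. For fixed $g$, both lower bounds follow from case (c) with $\beta=-B'(1)$. From \cite{EPS} we take the idea of multiplying one large prime by many smaller primes $p$ for which the numbers $p-1$ are nearly coprime. From \cite{KP13} we take the passage to $\ell_g(n)$, which discards a set of primes with small reciprocal sum.

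\section{Some preliminary results}

An integer is $z$-smooth if it has no prime factor above $z$. Given $z\ge2$, let $D=\lcm[1,2,\dots,\lfloor z\rfloor]$, so that $\log D\ll z$. Let $w(p)$ be the largest $z$-smooth divisor of $p-1$, let $w^*(p)=(p-1,D)$, and put
$$
f(n):=\sum_{p\mid n}\log w(p),\qquad f^*(n):=\sum_{p\mid n}\log w^*(p).
$$
Let $\cR(n)$ be the product of the prime powers $q^a$ exactly dividing $\prod_{p\mid n}(p-1)$ with $q>z$ and $a\ge2$. Finally, $\rad(n)$ is the product of the primes dividing $n$, $\omega(n)$ is their number, and $\tau(n)$ is the number of divisors of $n$.

\begin{lem}\label{lem:group}
For all $n$ and $z$ we have
$$
f^*(n)-\log D\le\log\frac{n}{\lambda(n)}\le f(n)+\log\cR(n)+\log\frac{n}{\rad(n)}+\log\frac{n}{\phi(n)}.
$$
\end{lem}

\begin{proof}
The group $(\Z/n\Z)^\times$ maps onto $\prod_{p\mid n}\Z/w^*(p)\Z$, in which every cyclic subgroup has index at least $\e^{f^*(n)}/D$. Hence $\phi(n)/\lambda(n)\ge\e^{f^*(n)}/D$. For the second inequality, note that $\prod_{p\mid n}(p-1)/(\e^{f(n)}\cR(n))$ is a squarefree integer all of whose primes divide $\lambda(n)$, and that $\prod_{p\mid n}(p-1)=\rad(n)\phi(n)/n$.
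\end{proof}

\begin{lem}\label{lem:F}
Let $z\to\infty$ and let $C>0$ be fixed.
\begin{enumerate}
\item[(i)] If $\sigma\log z\to t\in\mathbb R$, then $F_z(\sigma)\to F(t)$.
\item[(ii)] If $r\to0$ and $r\log z\to\infty$, then $F_z(-r)\sim\e^{-\gamma}/(r\log z)$.
\item[(iii)] Uniformly for $\sigma\le C/\log z$ we have $F_z(\sigma)\gg2^\sigma/\log z$, and $F_{z'}(\sigma)\sim F_z(\sigma)$ if $\log z'\sim\log z$.
\item[(iv)] For $0\le\sigma\le1/2$ we have $\log F_z(\sigma)\le c_0z^\sigma$, with $c_0$ absolute.
\end{enumerate}
Moreover, $I(\alpha)\sim\alpha\log\log\alpha$ as $\alpha\to\infty$.
\end{lem}

\begin{proof}
For $|\sigma|\le1/4$, the ratio of the factor at $q$ in \eqref{eq:Fz} to $(1-1/q)/(1-q^{\sigma-1})$ is $1+O(q^{-3/2})$, and it equals $1$ at $\sigma=0$. So as $\sigma\to0$,
$$
F_z(\sigma)\sim\prod_{q\le z}\frac{1-1/q}{1-q^{\sigma-1}}\sim\exp\biggl(\sum_{q\le z}\frac{q^\sigma-1}{q}\biggr).
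$$
Mertens' estimates now give (i). They also give (ii), since there $\prod_{q\le z}(1-q^{-1-r})^{-1}\sim\zeta(1+r)\sim1/r$. For (iii), the factor at $2$ is at least $2^{\sigma-1}$, while the factor at an odd $q\le z^2$ is at least $(q-2)/(q-1)$ and is $1+O(1/q)$. For (iv), use the inequality $q^\sigma-1\le z^\sigma\log q/\log z$, which holds for $q\le z$ by convexity.

Lastly, $\log F(t)\sim\e^t/t$ as $t\to\infty$. Thus $F(\log\log\alpha)=\alpha^{o(1)}$, while $F(t)\ge\alpha t$ for $t\ge(1+\epsilon)\log\log\alpha$ and $\alpha$ large. The formula for $I(\alpha)$ follows.
\end{proof}

We shall use the following estimates, uniform in $d\ge1$ and $x\ge16$:
\begin{equation}\label{eq:NP}
\sum_{\substack{p\le x\\ d\mid p-1}}\frac1p=\frac{\log\log x+O(\log2d)}{\phi(d)},\qquad
\sum_{\substack{p\le x\\ d\mid p-1}}\frac1p\ll\frac{\log\log x}{\phi(d)}.
\end{equation}
The first is due to Norton \cite{No} and Pomerance \cite{Pom77}, and the second follows from the Brun--Titchmarsh inequality.

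\begin{lem}\label{lem:primes}
{\rm (i)} For $z\ge2$ and $0\le\sigma\le1/2$ we have $\sum_{p\le x}w(p)^\sigma/p\ll yF_z(\sigma)$.

{\rm (ii)} Fix $C>0$, and let $z\to\infty$ with $z\le y^3$. Let $\cP$ consist of the odd primes up to $x$, apart from a set with reciprocal sum $o(y/\log z)$. Then uniformly for $\sigma\le C/\log z$,
$$
\sum_{p\in\cP}\frac{w(p)^\sigma}{p}\sim\sum_{p\in\cP}\frac{w^*(p)^\sigma}{p}\sim yF_z(\sigma).
$$
\end{lem}

\begin{proof}
In this proof $d$ runs over $z$-smooth numbers. Define $J$ by $m^\sigma=\sum_{k\mid m}J(k)$. Comparing Euler factors, we have
$$
\sum_d\frac{J(d)}{\phi(d)}=2^\sigma\sum_d\frac{J(d)}{\phi(2d)}=F_z(\sigma).
$$
Since $w(p)^\sigma=\sum_{d\mid p-1}J(d)$ and $J\ge0$ for $\sigma\ge0$, part (i) follows from \eqref{eq:NP}.

In (ii) we have $|J(d)|\le d^{C/\log z}$, and $w(p)^\sigma=2^\sigma\sum_{2d\mid p-1}J(d)$ for odd $p$. Since $\log4d\ll d^{1/\log z}\log z$, \eqref{eq:NP} gives
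$$
\sum_{2<p\le x}\frac{w(p)^\sigma}p-yF_z(\sigma)\ll2^\sigma\log z\sum_d\frac{d^{(C+1)/\log z}}{\phi(d)}\ll2^\sigma\log^2z,
$$
which is $o(yF_z(\sigma))$ by Lemma~\ref{lem:F}(iii).

Next, a set of odd primes up to $x$ with reciprocal sum $o(y/\log z)$ contributes $o(yF_z(\sigma))$ to either sum. For $\sigma\le0$ this holds because $w(p)\ge w^*(p)\ge2$. For $\sigma>0$ it follows from Cauchy's inequality, since $\sum_{p\le x}w(p)^{2\sigma}/p\ll y$ and $F_z(\sigma)\ge1$. Finally, $w(p)\ne w^*(p)$ only if $q^a\mid p-1$ for some $q^a>z$ with $a\ge2$, and such $p\le x$ have reciprocal sum $O(y/\sqrt z)$.
\end{proof}

We next record a bound for short exponential sums to smooth moduli. Here $e(t)=\e^{2\pi it}$, and a bar denotes an inverse modulo the denominator. We fix a smooth function $\psi_0\ge0$, supported on $[1/2,3]$ and equal to $1$ on $[1,2]$.

\begin{prop}\label{prop:polymath}
Let $d_1,d_2$ be squarefree and $z$-smooth, let $k=\lcm[d_1,d_2]$, and let $r$ be a divisor of $d_1$ coprime to $d_2$. For integers $a_1,a_2,l$, for $1\le N\le k^{O(1)}$, and for fixed $\epsilon>0$,
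$$
\sum_{\substack{(n,d_1)=1\\(n+l,d_2)=1}}\psi_0\Bigl(\frac nN\Bigr)e\Bigl(\frac{a_1\overline n}{d_1}+\frac{a_2\overline{n+l}}{d_2}\Bigr)
\ll k^\epsilon\Bigl(N^{1/2}(kz)^{1/6}+\frac{(a_1,r)}{r}N\Bigr).
$$
\end{prop}

This is contained in Polymath \cite[Corollary~4.16]{Poly}. That result gives at least this bound with $n$ restricted to any residue class modulo a divisor of $k$, so the coprimality conditions may be imposed by M\"obius inversion.

The GRH enters only through the following result of Kurlberg and Pomerance; see \cite[Theorem~23]{KP05} and \cite[Theorem~6]{KP13}.

\begin{thm}\label{thm:KP}
Assume the GRH and fix $g$ with $|g|>1$. For $1\le L\le\log x$, the number of primes $p\le x$ with $p\nmid g$ and $(p-1)/\ell_g(p)\ge L$ is
$$
\ll_g\frac{\pi(x)}L+\frac{x\log\log x}{\log^2x}.
$$
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Some lemmas}

We first show that primes much larger than $\Delta$ very rarely matter. The count by ordered factorizations is similar to one in \cite[\S6]{Pol}.

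\begin{lem}\label{lem:exceptional}
Let $x$ be large and $y\log y\le\Delta\le\log x$. Put $\eta=(\log\Delta)^{-1/4}$, $\kappa=\eta^2$, and $z=\Delta^{1+3\kappa}$. Then
$$
\log(x/\lambda(n))\le f(n)+4\eta\Delta
$$
for all but at most $x\exp(-\Delta/(\log\Delta)^{4/5})$ integers $n\le x$.
\end{lem}

\begin{proof}
Note that $y\ll\Delta/\log\Delta$. We discard those $n\le x$ with $n\le x\e^{-\eta\Delta}$, with a squarefull divisor above $\e^{\eta\Delta}$, or with $\omega(n)>\Delta$. They number $O(x\e^{-\eta\Delta/2}+2^{-\Delta}x\log x)$, which is acceptable. Also $n/\phi(n)\ll y$. So by Lemma~\ref{lem:group}, it is enough to count the remaining $n$ with $\cR(n)>\e^{\eta\Delta}$.

For such $n$ we can write $\cR(n)=d_1\cdots d_k$, where $k\le\Delta$ and $d_i\mid p_i-1$ for distinct primes $p_i\mid n$. The number $q^a$ has at most $k^a$ ordered factorizations into $k$ parts, and $\phi(q^b)\ge(q/2)^b$. We insert the factor $(\cR(n)\e^{-\eta\Delta})^\kappa\ge1$ and use \eqref{eq:NP}. For an absolute constant $C$, the count is then at most
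$$
x\e^{-\kappa\eta\Delta}\sum_{k\le\Delta}\frac{(Cy)^k}{k!}\prod_{q>z}\biggl(1+\sum_{a\ge2}(2kq^{\kappa-1})^a\biggr).
$$
Here $2kq^{\kappa-1}\le2\Delta^{-2\kappa+3\kappa^2}\le1/2$, so the logarithm of the product is $\ll\Delta^2z^{2\kappa-1}\le\Delta^{1-\kappa/2}$. The count is therefore at most
$$
x\exp\left(-\Delta/(\log\Delta)^{3/4}+O(\Delta/\log\Delta)\right),
$$
and the lemma follows.
\end{proof}

\begin{lem}\label{lem:mgf}
Fix $t\ge0$, let $\sigma=t/\log y$, and suppose that $\log z\sim\log y$. Then
$$
\sum_{n\le x}\e^{\sigma f(n)}=x\exp\bigl((F(t)-1+o(1))y\bigr),
$$
and the same holds with $f^*$ in place of $f$.
\end{lem}

\begin{proof}
The two cases are identical. Write $\e^{\sigma f(n)}=\sum_{d\mid n}b(d)$, where $b$ is multiplicative, supported on squarefree numbers, and $0\le b(p)=w(p)^\sigma-1\le p^\sigma$. Let $x_1=x^{1/y^2}$. By Lemmas~\ref{lem:F} and~\ref{lem:primes}, the sum of $b(p)/p$ over $p\le x$, or over $p\le x_1$, is $(F(t)-1+o(1))y$. The sum in the lemma is at most $x\prod_{p\le x}(1+b(p)/p)$, which gives the upper bound.

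If the divisors $d$ of $\prod_{p\le x_1}p$ are weighted by $b(d)/d$, the mean of $\omega(d)$ is $O(y)$. So at least half of the weight comes from $d$ with $\omega(d)\le y^2$, and these satisfy $d\le x$. Hence the sum is at least $\frac x4\prod_{p\le x_1}(1+b(p)/p)$. Since $\sum_pb(p)^2/p^2\ll1$, the lower bound follows.
\end{proof}

\subsection{Shifted primes with a large smooth divisor}\label{sec:sparse}

Fix $0<\delta\le10^{-6}$; implied constants may now depend on $\delta$. Let $u$ be an integer, and suppose that $u\to\infty$ and $u\le\log z$. For $1\le i\le u$ let
$$
\mathcal I_i:=\bigl(z^{1-\delta i/u},z^{1-\delta(i-1)/u}\bigr],\qquad W_i:=\sum_{q\in\mathcal I_i}\frac1{q-1}.
$$
By the prime number theorem, $W_i\ge\delta/(2u)$ and $\sum_iW_i\le1$. Let $\cD$ be the set of products $d=q_1\cdots q_u$ with $q_i\in\mathcal I_i$, and put
$$
\nu(n):=|\{d\in\cD:d\mid n-1\}|,\qquad W:=\sum_{d\in\cD}\frac1{\phi(d)}=\prod_iW_i\ge\Bigl(\frac{\delta}{2u}\Bigr)^u.
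$$

\begin{prop}\label{prop:sparse}
Let $\vartheta=0.506$ and $X=z^{u/\vartheta}$. Then
$$
\sum_{p\le X}\nu(p)\gg\frac{WX}{\log X}.
$$
\end{prop}

\begin{proof}
The third and fourth steps follow Zhang \cite{Zh}, in the form given in \cite[\S5]{Poly}. The point to watch is that a factor $1/W$ may be lost only where a power of $X$ is saved. Note that $z$ and $(2u/\delta)^u$ are $X^{o(1)}$, while $\log X=z^{o(1)}$.

Choose $d\in\cD$ at random with probability $1/(W\phi(d))$. Then $q_1,\dots,q_u$ are independent, and $q_i=q$ with probability $1/(W_i(q-1))$. Put
$$
\cE_k(n):=\phi(k)1_{n\equiv1\,(k)}-1_{(n,k)=1},
$$
and fix a nonzero smooth function $\psi\ge0$ supported on $[1/2,1]$. The expectation of $\phi(d)1_{n\equiv1\,(d)}$ is $\nu(n)/W$. This is at most $X^{o(1)}$ for $1<n\le X$, so proper prime powers are negligible. By the prime number theorem, it suffices to show that
\begin{equation}\label{eq:goal}
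\E\sum_n\Lambda(n)\psi(n/X)\cE_d(n)=o(X).
\end{equation}

{\em First step: reduction to bilinear sums.} Apply Vaughan's identity with both parameters equal to $X^{1/3}$. The Type~I terms, with outer variable $m\le X^{1/3}$, contribute $O(X^{1/3+\vartheta+o(1)})$. Indeed, $n\mapsto\cE_d(mn)$ is periodic with mean zero, and its sum over any interval is $O(d)$. In the other terms we split the variables dyadically and remove $\psi$ by Mellin inversion. So \eqref{eq:goal} follows if, for some fixed $c>0$,
\begin{equation}\label{eq:typeII}
\E\sum_{m,n}a_mb_n\cE_d(mn)\ll Xz^{-c}.
\end{equation}
Here $a_m$ and $b_n$ are supported on $(M,2M]$ and $(N,2N]$ and are bounded by $\tau(\cdot)\log X$, with $MN\asymp X$ and $X^{1/3}\ll N\le M$.

Let $\eta=10^{-4}$ and define $j$ by $z^j\le NX^{-\eta}<z^{j+1}$. Put
$$
R=z^j,\quad Q=X^\vartheta/R,\quad r=q_1\cdots q_j,\quad s=q_{j+1}\cdots q_u.
$$
Then $RX^{-\delta}\le r\le R$ and $QX^{-\delta}\le s\le Q$, and
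\begin{equation}\label{eq:split}
\cE_d(n)=\cE_r(n)1_{(n,s)=1}+\phi(r)1_{n\equiv1\,(r)}\cE_s(n).
\end{equation}

{\em Second step: the large sieve.} The first term of \eqref{eq:split} is the sum of $\chi(n)1_{(n,d/k)=1}$ over the primitive characters $\chi$ modulo $k=\prod_{i\in J}q_i$, and over the nonempty sets $J\subseteq\{1,\dots,j\}$. Fix $J$ and condition on $d/k$, so that the coprimality condition can be absorbed into $a_m$ and $b_n$. Each value of $k$ has probability at most $k^{\eta/2}/\phi(k)$. By Cauchy's inequality and the large sieve, the values $K<k\le2K$ contribute to \eqref{eq:typeII} at most
$$
X(\log X)^{O(1)}K^{\eta/2}\left(K^{-1}+N^{-1/2}+KX^{-1/2}\right)\le X(\log X)^{O(1)}K^{-\eta},
$$
since $K\le NX^{-\eta}\ll X^{1/2-\eta}$. Now $k\ge z^{|J|/2}$, and there are at most $u^i$ sets $J$ of size $i$. So the total is $O(Xz^{-\eta/4})$.

{\em Third step: dispersion.} For the second term of \eqref{eq:split}, fix $r$. By Cauchy's inequality in $m$, it suffices to prove that
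\begin{equation}\label{eq:V}
r^2\sum_m\psi_0\Bigl(\frac mM\Bigr)\biggl|\sum_{n:\,mn\equiv1\,(r)}b_n\,\E\,\cE_s(mn)\biggr|^2\ll MN^2z^{-1/3}.
\end{equation}
Expand the square. Since $|\E\,\cE_s(mn)|\le X^{o(1)}$ by the divisor bound, the diagonal contributes at most $MNrX^{o(1)}\le MN^2X^{-\eta+o(1)}$.

The number $\cE_s(n)$ is the average of $\phi(s)(1_{n\equiv1\,(s)}-1_{n\equiv c\,(s)})$ over the units $c$ modulo $\prod_{q\le z}q$. So the rest of \eqref{eq:V} is an average over units $c,c'$ of
\begin{equation}\label{eq:four}
V(1,1)-V(c,1)-V(1,c')+V(c,c'),
\end{equation}
where, with $s_1,s_2$ independent copies of $s$,
$$
V(c_1,c_2):=r^2\,\E\,\phi(s_1)\phi(s_2)\sum_{1\le|l|\le N/r}\sum_nb_n\overline{b_{n+lr}}\sum_m\psi_0\Bigl(\frac mM\Bigr).
$$
The last sum is restricted by
$$
mn\equiv1\ (r),\qquad mn\equiv c_1\ (s_1),\qquad m(n+lr)\equiv c_2\ (s_2).
$$
Write $s_0=(s_1,s_2)$, $s_1=s_0t_1$, $s_2=s_0t_2$, and $k=rs_0t_1t_2$. These congruences are solvable exactly when $(n,rs_1)=(n+lr,t_2)=1$ and
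\begin{equation}\label{eq:compat}
c_1(n+lr)\equiv c_2n\pmod{s_0}.
\end{equation}
They then define one class modulo $k$. By Poisson summation, the sum over $m$ is $\frac Mk\sum_{h\in\Z}\widehat{\psi_0}(hM/k)\Phi(n)$, where
$$
\Phi(n)=\Phi_{h,t_1,t_2}(n):=e\biggl(\frac{h\,\overline{ns_0t_1t_2}}{r}+\frac{hc_1\overline{nrt_2}}{s_0t_1}+\frac{hc_2\overline{(n+lr)rs_0t_1}}{t_2}\biggr).
$$
We set $\Phi(n)=0$ if one of the inverses does not exist.

Consider $h=0$. The terms with $s_0=1$ do not depend on $c_1,c_2$, so they cancel in \eqref{eq:four}. When $s_0>1$, each of $n$ and $n+lr$ determines the other modulo $rs_0$. So these terms contribute
$$
\ll\E\,1_{s_0>1}Mrs_0\Bigl(\frac N{rs_0}+1\Bigr)\sum_n|b_n|^2
\le MN^2(\log X)^{O(1)}\bigl(\mathbb P(s_0>1)+X^{-\eta}\E s_0\bigr).
$$
This is acceptable, since $\mathbb P(s_0>1)\le uz^{-1/2}$ and $\E s_0=\prod_{i>j}(1+1/W_i)=X^{o(1)}$.

Now let $H=X^\delta RQ^2/M$. Then $H=X^{2\vartheta-1+\eta+\delta+o(1)}\le X^{0.0122}$. The terms with $|h|>H/s_0$ have $|h|M/k>X^\delta$ and are negligible. Each value of $s$ has probability $X^{o(1)}/\phi(s)$, and $M/k\le X^{2\delta}Ms_0/(rQ^2)$. So the remaining terms contribute at most
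\begin{equation}\label{eq:nonzero}
X^{2\delta+o(1)}\frac{rM}{Q^2}\sum_{s_0\le H}s_0\sum_{1\le|l|\le N/r}U,\qquad
U:=\sum_{h,t_1,t_2}\Bigl|\sum_n\beta_n\Phi(n)\Bigr|.
\end{equation}
Here $1\le|h|\le H/s_0$, the variables $s_0$ and $t_1,t_2\le Q/s_0$ run over the values that can occur, and $\beta_n$ is $b_n\overline{b_{n+lr}}$ if \eqref{eq:compat} holds and $0$ otherwise. We claim that
\begin{equation}\label{eq:U}
U\ll NQ^2s_0^{-2}(s_0,l)X^{-\eta/4}.
\end{equation}
Since $\sum_l(s_0,l)\ll\tau(s_0)N/r$, this bounds \eqref{eq:nonzero} by $MN^2X^{2\delta-\eta/4+o(1)}$, which proves \eqref{eq:V}.

{\em Fourth step: proof of \eqref{eq:U}.} The congruence \eqref{eq:compat} has at most $(s_0,l)$ solutions modulo $s_0$, and $s_0\le N$. Hence $\sum_n|\beta_n|^2\le X^{o(1)}N(s_0,l)/s_0$.

Suppose first that $N>X^{2/5}$, and put $Y=HQ^2/s_0^3$. Replace the absolute values in $U$ by coefficients of modulus $1$, and apply Cauchy's inequality in $n$. This gives
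$$
U^2\le X^{o(1)}N\frac{(s_0,l)}{s_0}\sum_{h,t_1,t_2}\sum_{h',t_1',t_2'}\Bigl|\sum_n\psi_0\Bigl(\frac nN\Bigr)\Phi_{h,t_1,t_2}(n)\overline{\Phi_{h',t_1',t_2'}(n)}\Bigr|.
$$
The inner sum is as in Proposition~\ref{prop:polymath}, with $d_1=rs_0\lcm[t_1,t_1']$ and $d_2=\lcm[t_2,t_2']$. We have $d_1d_2\le RQ^4$, and $(a_1,r)=(v,r)$ where $v=ht_1't_2'-h't_1t_2$. Now $|v|\le2Y$, and each value of $v$ occurs at most $YX^{o(1)}$ times, as one sees by fixing $h',t_1,t_2$ and using the divisor bound. Therefore
\begin{equation}\label{eq:U2}
U^2\le X^{o(1)}N\frac{(s_0,l)}{s_0}\Bigl(Y^2N^{1/2}(RQ^4)^{1/6}+YN+\frac{Y^2N}r\Bigr).
\end{equation}
The last term is smaller than the first, since $N/r\le X^{2\eta}$. Thus
$$
\frac{U^2}{N^2Q^4s_0^{-4}(s_0,l)}\le X^{o(1)}\Bigl(\frac{H^2(RQ^4)^{1/6}}{N^{1/2}}+\frac H{Q^2}\Bigr).
$$
The first term in parentheses is at most $X^{0.0244+2\vartheta/3+\eta-2/5}\le X^{-\eta}$, and the second is $X^\delta R/M\le X^{\delta-\eta}$. This gives \eqref{eq:U}.

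If $N\le X^{2/5}$, we argue in the same way for each fixed $t_1$. Now $t_1'=t_1$, and we may take $v=ht_2'-h't_2$. So the sum over $h,t_2$ satisfies \eqref{eq:U2} with $Y=HQ/s_0^2$ and with $RQ^3$ in place of $RQ^4$. Summing over $t_1\le Q/s_0$, we get
$$
\frac{U^2}{N^2Q^4s_0^{-4}(s_0,l)}\le X^{o(1)}\Bigl(\frac{H^2(RQ^3)^{1/6}}{N^{1/2}}+\frac HQ\Bigr).
$$
Since $N\gg X^{1/3}$, the first term is at most $X^{0.0244+\vartheta/2+\eta-5/18}\le X^{-\eta}$. So is the second, since $Q\ge X^{1/10}$. This proves \eqref{eq:U}, and with it the proposition.
\end{proof}

\subsection{Conclusion}

Put $\alpha=\Delta/(y\log\Delta)$, so that $\alpha\ge1+\epsilon+o(1)$. We prove the upper bound for $S(x,\Delta)$ and the lower bound for the smaller count in \eqref{eq:FPS}. By passing to subsequences, we may suppose that $\alpha$ tends either to a finite limit $\alpha_0>1$ or to infinity. Since $yI(\alpha)\ll\Delta\log\log\Delta/\log\Delta$, the exceptional set in Lemma~\ref{lem:exceptional} is negligible. So for the upper bound it is enough to count the $n\le x$ with
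\begin{equation}\label{eq:fbig}
f(n)\ge(1-4\eta)\Delta,
\end{equation}
where $z$ and $\eta$ are as in that lemma.

{\em The case $\alpha\to\alpha_0$.} Here $\Delta\sim\alpha_0y\log y$, and we use Cram\'er's change of measure; compare Mehrdad and Zhu \cite{MZ} for large deviations of additive functions. By Lemma~\ref{lem:mgf}, for fixed $t\ge0$ the number of solutions of \eqref{eq:fbig} is at most $x\exp((F(t)-1-\alpha_0t+o(1))y)$. Choosing $t>0$ with $F'(t)=\alpha_0$ gives the upper bound.

For the lower bound take $z=y$. Fix $\theta>0$, let $\alpha_1=\alpha_0+2\theta$, and choose $t>0$ with $F'(t)=\alpha_1$. For small fixed $t'\in(0,t)$ we have
$$
F(t\pm t')\mp t'\alpha_1-t'\theta<F(t).
$$
By Lemma~\ref{lem:mgf} at $t$ and $t\pm t'$, the $n$ with $|f^*(n)/(y\log y)-\alpha_1|>\theta$ therefore account for a proportion $o(1)$ of $\sum_{n\le x}\e^{tf^*(n)/\log y}$. So the number of the other $n\le x$ is at least
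$$
x\exp\bigl((F(t)-1-(\alpha_1+\theta)t+o(1))y\bigr)=x\exp\bigl(-(I(\alpha_1)+\theta t+o(1))y\bigr).
$$
They satisfy $\lambda(n)\le n\e^{-\Delta}$ by Lemma~\ref{lem:group}, since $\log D\ll y$. Now let $\theta\to0$.

{\em The case $\alpha\to\infty$.} Here $I(\alpha)\sim\alpha\log\log\alpha$. For the upper bound, define $\sigma$ by $c_0z^\sigma=\frac12\log\alpha$. Then $\sigma\sim\log\log\alpha/\log\Delta=o(1)$, and $F_z(\sigma)\le\sqrt\alpha$ by Lemma~\ref{lem:F}(iv). As in the proof of Lemma~\ref{lem:mgf}, but using Lemma~\ref{lem:primes}(i), we have $\sum_{n\le x}\e^{\sigma f(n)}\le x\exp(O(y\sqrt\alpha))$. So the number of solutions of \eqref{eq:fbig} is at most
$$
x\exp\bigl(-(1-4\eta)\sigma\Delta+O(y\sqrt\alpha)\bigr)=x\exp\bigl(-(1+o(1))y\alpha\log\log\alpha\bigr).
$$

For the lower bound, use the notation of Section~\ref{sec:sparse} with
$$
z=\frac{\Delta}{\log\Delta}=\alpha y,\qquad u=\lfloor\log\alpha\rfloor.
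$$
Let $X=x^{1/y^3}$ if $\Delta\le y^2$, and $X=z^{u/\vartheta}$ otherwise. Let $\cP$ be the set of primes $p\le X$ with $\nu(p)\ge1$. We claim that for some $c=c(\delta)>0$,
\begin{equation}\label{eq:recip}
\Sigma:=\sum_{p\in\cP}\frac1p\ge y\Bigl(\frac cu\Bigr)^u.
\end{equation}
If $\Delta\le y^2$, then $\log d\le\log^2z=o(y)$ for $d\in\cD$. So \eqref{eq:NP} gives
$$
\sum_{p\le X}\frac{\nu(p)}p\sim yW,\qquad\sum_{p\le X}\frac{\nu(p)^2}p\ll y\prod_i(W_i+W_i^2)\ll yW,
$$
and Cauchy's inequality yields $\Sigma\gg yW$. Suppose instead that $\Delta>y^2$. For $p\le X$, the number $p-1$ has at most $2u$ prime factors above $z^{1-\delta}$, so $\nu(p)\le4^u$. Proposition~\ref{prop:sparse} then gives $\Sigma\gg W/(4^u\log X)$. In this case $u\ge\frac13\log\Delta$, so $y\log X\le\e^{O(u)}$. This proves \eqref{eq:recip}.

Let $k=\lceil(1+2\delta)\Delta/(u\log z)\rceil$, so that $ku\sim(1+2\delta)\alpha y$. In both cases $X=x^{o(1)}$ and $X^k\le x^{0.999}$; it is here that we use $\Delta\le0.505\log x$. Consider the integers $n=mp_0\le x$, where $m$ is a product of $k$ distinct primes of $\cP$ and $p_0>X$ is prime. Every $d\in\cD$ divides $D$, so
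$$
f^*(n)\ge(1-\delta)ku\log z\ge(1+\delta/2)\Delta\ge\Delta+\log D.
$$
Thus $\lambda(n)\le n\e^{-\Delta}$ by Lemma~\ref{lem:group}.

It remains to count these $n$. For each $m$ there are $\gg x/(m\log x)$ choices of $p_0$. The primes of $\cP$ exceed $z^{(1-\delta)u}$, and $k\le z$. So any $k$ of them have reciprocal sum at most $z^{1-(1-\delta)u}\le\Sigma/2$. Since $k\le\alpha y\le\e^{u+1}y$, we obtain
$$
\sum_m\frac1m\ge\frac{(\Sigma/2)^k}{k!}\ge\Bigl(\frac{\Sigma}{2k}\Bigr)^k\ge\exp\bigl(-ku(\log u+O(1))\bigr).
$$
As $\log x=\e^y$, the number of our integers $n$ is at least
$$
x\exp\bigl(-(1+2\delta+o(1))y\alpha\log\log\alpha\bigr).
$$
Letting $\delta\to0$ finishes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:main} follows, since $\log\log\alpha\sim\log\log\Delta$ when $\Delta\ge y^{1+\epsilon}$.

\section{Large values --- the proofs}

\subsection{Proof of Theorem~\ref{thm:large}}

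By Lemma~\ref{lem:F}(iii) we have $G\gg\min(\Delta,y/\log\Delta)$, so $G\to\infty$.

For the upper bound take $z=\Delta/\log\Delta$. If $n\le x$ and $\lambda(n)>x\e^{-\Delta}$, then $f^*(n)\le(1+o(1))\Delta$ by Lemma~\ref{lem:group}. Uniformly for multiplicative functions $b$ with $0\le b\le1$, we have
$$
\sum_{n\le x}b(n)\ll\frac x{\log x}\exp\biggl(\sum_{p\le x}\frac{b(p)}p\biggr);
$$
see \cite[Theorem~01]{HT}. Take $b(n)=\e^{-rf^*(n)}$. By Lemmas~\ref{lem:primes}(ii) and~\ref{lem:F}(iii), uniformly for $r\ge0$,
$$
T_g(x,\Delta)\le T(x,\Delta)\ll\frac x{\log x}\exp\bigl((1+o(1))(r\Delta+yF_\Delta(-r))\bigr).
$$
This is the required upper bound, and it is unconditional for both counts.

For the lower bound, fix $\epsilon\in(0,1)$ and write $K(\sigma)=\log F_\Delta(\sigma)$, a convex function. Since $F_\Delta'(-r)$ decreases to $0$, there is a least $r\ge0$ with $yF_\Delta'(-r)\le(1-\epsilon)\Delta$. Put
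$$
Y=yF_\Delta(-r),\quad v=\lfloor Y\rfloor,\quad\mu=K'(-r),\quad h=r+1/\log\Delta.
$$
Then $Y\mu\le(1-\epsilon)\Delta$, with equality unless $r=0$.

For $\sigma\le1/\log\Delta$, each odd $q\le\Delta$ contributes $\asymp q^{\sigma-1}\log q$ to $K'(\sigma)$, the prime $2$ contributes between $\log2$ and $O(1)$, and each $q\le\Delta$ contributes $O(q^{\sigma-1}\log^2q)$ to $K''(\sigma)$. It follows that
\begin{equation}\label{eq:K}
1+1/h\ll\mu\ll\log\Delta,\qquad K''(\sigma)\ll\sum_q\frac{\log^2q}{q^{1+h/2}}\ll\frac1{h^2},
\end{equation}
the latter for $|\sigma+r|\le h/2$. In particular $v\to\infty$ and $v\ll\Delta$.

Now take $z=\Delta\log^4\Delta$, and let $\cP$ be the set of primes in $(z^2,x^{1/y^3}]$. When treating $T_g$, we also remove from $\cP$ the primes with $(p-1)/\ell_g(p)>z$. Applying Theorem~\ref{thm:KP} to the primes up to $t$ with $L=\min(z,\log t)$, and summing by parts, we see that these have reciprocal sum $O(y/z+1)$. So in either case, uniformly for $\sigma\le1/\log\Delta$,
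$$
Z(\sigma):=\sum_{p\in\cP}\frac{w(p)^\sigma}p\sim yF_\Delta(\sigma).
$$
Choose $p_1,\dots,p_v\in\cP$ independently, each equal to $p$ with probability
\begin{equation}\label{eq:law}
\frac{w(p)^{-r}}{pZ(-r)}\ll\frac{\log z}{yp}.
\end{equation}
Put $m=p_1\cdots p_v$, so that $m\le x^{1/y}$. Then choose $p_0$ uniformly from the primes in $(x/2m,x/m]$. Let $n=mp_0$ and $b_i=(p_i-1)/w(p_i)$ for $0\le i\le v$. We claim that, for suitable $o(\cdot)$ terms, the following all hold with probability $1-o(1)$:
\begin{itemize}
\item[(a)] the $p_i$ are distinct;
\item[(b)] $\sum_{i=1}^v\log w(p_i)=(1+o(1))v\mu$;
\item[(c)] $\log w(p_0)+\sum_{0\le i<j\le v}\log(b_i,b_j)=o(\Delta)$;
\item[(d)] when treating $T_g$, we have $(p_0-1)/\ell_g(p_0)\le z$.
\end{itemize}

By \eqref{eq:law}, (a) fails with probability $O(v^2\log z/z^2)$, and (d) follows from Theorem~\ref{thm:KP}. For (b), if $|t|\le1/2$ then \eqref{eq:K} gives
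$$
\E\exp\bigl(th(\log w(p_1)-\mu)\bigr)=\frac{Z(-r+th)}{Z(-r)}\e^{-th\mu}=\exp\bigl(O(t^2)+o(1)\bigr).
$$
Given $\theta>0$, take $|t|$ small in terms of $\theta$ and apply Markov's inequality. The sum in (b) then lies within $\theta v/h\ll\theta v\mu$ of $v\mu$ with probability $1-o(1)$.

For (c), by \eqref{eq:law} and \eqref{eq:NP} the probability that $d\mid p_i-1$ is $O(\log z/\phi(d))$ for $i\ge1$. Given $m$, the probability that $d\mid p_0-1$ is $O(1/\phi(d))$ for $d\le\sqrt x$, by the Brun--Titchmarsh inequality, and it is always $O(\log x/d)$. Note that $(b_i,b_j)\le\sqrt x$. So the expectation of the left side of (c) is
$$
\ll\log z+v^2\log^2z\sum_{q>z}\sum_{a\ge1}\frac{\log q}{q^{2a}}\ll\log z+\frac{v^2\log^2z}z=o(\Delta),
$$
and Markov's inequality proves the claim.

Suppose that (a)--(d) hold. Then $\phi(n)\ge n/2\ge x/4$, and so
$$
\lcm[b_0,\dots,b_v]\ge\frac{\prod_ib_i}{\prod_{i<j}(b_i,b_j)}\ge\frac x4\,\e^{-(1-\epsilon+o(1))\Delta}>x\e^{-\Delta}.
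$$
This least common multiple divides $\lambda(n)$. When treating $T_g$ it also divides $\ell_g(n)$, because $(p_i-1)/\ell_g(p_i)\le z$ is coprime to $b_i$.

Finally, an integer $n$ produced in this way determines $p_0$ and the set $\{p_1,\dots,p_v\}$. By (b), it occurs with probability
$$
\ll\frac{v!\,\e^{-(1+o(1))rv\mu}}{mZ(-r)^v}\cdot\frac{m\log x}{x}.
$$
Since $Z(-r)\sim Y\sim v$ and $rY\mu=(1-\epsilon)r\Delta$, the number of such $n$ is
$$
\gg\frac x{\log x}\exp\bigl((1+o(1))(Y+(1-\epsilon)r\Delta)\bigr)\ge\frac x{\log x}\exp\bigl((1-\epsilon+o(1))G\bigr).
$$
As $\epsilon$ is arbitrary, the theorem follows.

\subsection{Proof of Proposition~\ref{prop:G}}

The function $\Gamma(r)=r\Delta+yF_\Delta(-r)$ is convex. If convex functions on $(0,\infty)$ converge pointwise to a function with a unique minimum point, then their infima converge to its minimum. We apply this in (a)--(c), where $\log\Delta\sim\log y$.

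In (a), Lemma~\ref{lem:F}(i) gives $\Gamma(t/\log y)/y\to\alpha t+F(-t)$. Since $\alpha<F'(0)$, this function attains its minimum $1-I(\alpha)$ at a positive $t$.

In (b), let $r_0=(y/(\Delta\log y))^{1/2}$. Then $r_0\to0$ and $r_0\log\Delta\to\infty$. So Lemma~\ref{lem:F}(ii) gives $\Gamma(tr_0)/(r_0\Delta)\to t+\e^{-\gamma}/t$, whose minimum is $2\e^{-\gamma/2}$.

In (c), Mertens' theorem gives $\Gamma(r)(\log y)/y\to\beta r+B(r)$. This function is strictly convex and tends to infinity at $0$ and at $\infty$.

In (d), put $P=y/(\Delta\log\Delta)$, which tends to infinity. We have $F_\Delta(-r)\gg2^{-r}/\log\Delta$ for $r\ge0$, and \eqref{eq:Fz} gives a matching upper bound for $r\ge1$. So $\Gamma(r)/\Delta-r$ is $\gg P2^{-r}$ for all $r\ge0$, and is $\asymp P2^{-r}$ for $r\ge1$. Hence $G/\Delta=\log P/\log2+O(1)$, as required.

\begin{thebibliography}{99}

\bibitem{AGP} W. R. Alford, A. Granville, and C. Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. (2) 139 (1994), 703--722.

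\bibitem{Er} P. Erd\H os, \emph{On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\phi$-function}, Quart. J. Math. 6 (1935), 205--213.

\bibitem{EPS} P. Erd\H os, C. Pomerance, and E. Schmutz, \emph{Carmichael's lambda function}, Acta Arith. 58 (1991), 363--385.

\bibitem{FPS} J. B. Friedlander, C. Pomerance, and I. E. Shparlinski, \emph{Period of the power generator and small values of Carmichael's function}, Math. Comp. 70 (2001), 1591--1605; corrigendum, 71 (2002), 1803--1806.

\bibitem{Gr} A. Granville, with Claude, \emph{The number of Carmichael numbers up to $x$}, arXiv:2612.25606.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem{KP05} P. Kurlberg and C. Pomerance, \emph{On the periods of the linear congruential and power generators}, Acta Arith. 119 (2005), 149--169.

\bibitem{KP13} P. Kurlberg and C. Pomerance, \emph{On a problem of Arnold: the average multiplicative order of a given integer}, Algebra Number Theory 7 (2013), 981--999.

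\bibitem{MZ} B. Mehrdad and L. Zhu, \emph{Moderate and large deviations for the Erd\H os--Kac theorem}, arXiv:1311.6180.

\bibitem{No} K. K. Norton, \emph{On the number of restricted prime factors of an integer, I}, Illinois J. Math. 20 (1976), 681--705.

\bibitem{OAI} OpenAI, \emph{Weighted dilation graphs, smooth shifted primes and totient fibers}, preprint, 2026, github.com/openai/math.

\bibitem{Pol} P. Pollack, \emph{Small values of Carmichael's $\lambda$-function}, arXiv:2606.19132.

\bibitem{Poly} D. H. J. Polymath, \emph{New equidistribution estimates of Zhang type}, Algebra Number Theory 8 (2014), 2067--2199.

\bibitem{Pom77} C. Pomerance, \emph{On the distribution of amicable numbers}, J. Reine Angew. Math. 293/294 (1977), 217--222.

\bibitem{Pom80} C. Pomerance, \emph{Popular values of Euler's function}, Mathematika 27 (1980), 84--89.

\bibitem{Zh} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. (2) 179 (2014), 1121--1174.

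\end{thebibliography}

\end{document}
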